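\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\tl}{\widetilde{\lambda}}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fx}{\mathfrak x}
\newcommand{\hd}{\mathfrak{hd}}
\newcommand{\K}{\mathcal K}
\newcommand{\eps}{\varepsilon}
\newcommand{\into}{\hookrightarrow}
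\newcommand{\onto}{\twoheadrightarrow}

\begin{document}
\title[A Pieri rule for Bernstein-Zelevinsky derivatives]{Simple quotients of Bernstein-Zelevinsky derivatives: a Pieri rule, minimal models and modular branching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider affine Hecke algebras of type A over any algebraically closed field, with quantum characteristic $e$. We show that the $i$-th Bernstein-Zelevinsky derivative of a simple module always has a multiplicity-free socle, and we determine this socle explicitly for $i<e$. This extends K.~Y.~Chan's classification from the complex generic case to a range that is sharp for it, and extends Kleshchev's branching rule to a modular Pieri rule. For complex representations of $p$-adic $\mathrm{GL}_n$, we prove Chan's conjectural embedding model for minimal sequences, and we match the simple quotients with the irreducible components of a quiver Grassmannian.
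\end{abstract}
\maketitle

\section{Introduction}

Let $F$ be a non-Archimedean local field. The Bernstein-Zelevinsky derivatives of an irreducible complex representation of $\mathrm{GL}_n(F)$ need not be semisimple, and branching laws lead one to ask for their simple quotients. Chan \cite{ChI} reduced their study to a combinatorial process on one multisegment. For affine Hecke algebras the question makes sense over any field and for any parameter, and it then contains the modular branching problem for symmetric groups. We answer it for all derivatives of order less than the quantum characteristic.

\subsection{Two notions of derivatives}

Let $\Bbbk$ be an algebraically closed field and $q\in\Bbbk^\times$. For $c\in\mathbb Z$ put $c_q=(q^c-1)/(q-1)$, or $c_q=c$ if $q=1$. Let $e$ be the least positive integer with $e_q=0$, or $e=\infty$ if there is none. The algebra $H_n$ has generators $T_1,\dots,T_{n-1}$ satisfying the braid relations and commuting generators $X_1,\dots,X_n$, with
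\[ (T_j+1)(T_j-q)=0,\quad qX_{j+1}=T_jX_jT_j+T_j,\quad T_jX_l=X_lT_j\ \ (l\ne j,j+1). \]
For $q\neq1$, the elements $(q-1)X_j+1$ are the usual Bernstein generators. For $q=1$, this is the degenerate affine Hecke algebra.

Modules are finite dimensional, and all eigenvalues of the $X_j$ are assumed to be of the form $c_q$. We record $c_q$ by the \emph{letter} $c$, taken modulo $e$. The \emph{words} of a module are the joint eigenvalues of $(X_1,\dots,X_n)$. The $i$-th \emph{Bernstein-Zelevinsky derivative} of an $H_n$-module $\pi$ is the $H_{n-i}$-module
\[ \pi^{(i)}=\{v\in\pi: T_jv=-v \text{ for } n-i<j<n\}. \]
For $i<e$ it is the image of the sign idempotent, as in \cite{CS19}.

A segment $\Delta=[a,b]$ gives two one-dimensional modules: $\langle\Delta\rangle$, with $T_j=q$ and word $(a,\dots,b)$, and $\St(\Delta)$, with $T_j=-1$ and word $(b,\dots,a)$. For simple $\pi$, the \emph{St-derivative} $D_\Delta(\pi)$ is the simple $\tau$ with $\tau\boxtimes\St(\Delta)\into\pi$ when there is exactly one, and is $0$ when there is none. For a multisegment $\fn=\{\Delta_1,\dots,\Delta_s\}$ listed with weakly increasing left ends, put
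\[ D_\fn=D_{\Delta_s}\circ\dots\circ D_{\Delta_1},\qquad \tl(\fn)=\St(\Delta_1)\times\dots\times\St(\Delta_s). \]
For $\Bbbk=\mathbb C$ and $q$ a prime power, these notions correspond to those of \cite{ChI} for representations of $\mathrm{GL}_n(F)$ supported on one cuspidal line; see \cite{CS19}.

\subsection{Earlier work}

Take $\Bbbk=\mathbb C$ and $q$ not a root of unity. The main theorem of \cite{ChI}, recalled as Theorem \ref{chan}, decides when $D_\fn(\pi)\neq0$ and when $D_\fn(\pi)\cong D_{\fn'}(\pi)$. It uses the highest derivative multisegment $\hd(\pi)$ and the removal process $\fr$. The same article deduces that $\soc\pi^{(i)}$ is multiplicity-free from the multiplicity one theorem for $p$-adic groups.

Chan also showed, through branching laws, that every simple quotient $\tau$ of $\pi^{(i)}$ is some $D_\fn(\pi)$ \cite{ChQ}, and that there is a unique such $\fn$ which is minimal in the Zelevinsky ordering $\le_Z$ \cite{ChII}. The embedding model conjectured in \cite{ChIII} predicts that $\tau\boxtimes\tl(\fn)$ embeds in the Jacquet module of $\pi$ for this minimal $\fn$. It is proved there for two segments. Algorithms for $D_\Delta$ and $\hd$ are given in \cite{CP}.

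For $e<\infty$, the case $i=1$ is due to Kleshchev \cite{Kl95}, Brundan \cite{Br98} and Grojnowski-Vazirani \cite{GV}. Higher levels of the related modular restriction from $\mathrm{GL}_n$ to $\mathrm{GL}_{n-1}$ are studied in \cite{BKS,Sh}. We know of no earlier complete rule for $2\le i<e$.

\subsection{Main results}\label{ss main}

The first result needs no assumption on $\Bbbk$, $q$ or $i$.

\begin{theorem}[=Theorem \ref{multone}]
For every simple $H_n$-module $\pi$, the socle of $\pi^{(i)}$ is multiplicity-free.
\end{theorem}

We now describe the rule. The empty segment $[a,a-1]$ is dropped from multisegments. For a multisegment $\fx$, let $t_a(\fx)$ be the largest $b$ with $[a,b]\in\fx$, and let $t_a(\fx)=a-1$ if there is none. Put
\[ c*\fx=\fx-[c+1,t]+[c,t],\qquad t=t_{c+1}(\fx). \]
Thus $c*$ prolongs the longest segment starting at $c+1$, or else adds $[c,c]$.

List a multisegment $\fm$ as $\Delta_1,\dots,\Delta_r$, where $\Delta_j=[a_j,c_j]$, so that $a_j\le a_{j+1}$, and $c_j\ge c_{j+1}$ when $a_j=a_{j+1}$. For $S\subset\{1,\dots,r\}$, let $\fm^S$ be obtained by replacing $\Delta_j$ with $[a_j,c_j-1]$ for all $j\in S$. Start from $\fh_{r+1}=\fn_{r+1}=\fq_{r+1}=\emptyset$, and for $j=r,\dots,1$ set
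\[ \fh_j=c_j*\fh_{j+1},\qquad (\fn_j,\fq_j)=\begin{cases}(c_j*\fn_{j+1},\ \fq_{j+1})& j\in S,\\ (\fn_{j+1},\ c_j*\fq_{j+1})& j\notin S.\end{cases} \]
Write $\fh,\fn_S,\fq_S$ for $\fh_1,\fn_1,\fq_1$.

\begin{definition}\label{good}
The subset $S$ is \emph{good} if for every $j$, with $c=c_j$,
\[ t_c(\fq_{j+1})<t_{c+1}(\fn_{j+1})\ \text{ when } j\in S,\qquad t_{c+1}(\fn_{j+1})\le t_{c+1}(\fq_{j+1})\ \text{ when } j\notin S. \]
\end{definition}

\begin{theorem}[=Theorem \ref{pieri}+Theorem \ref{grass}]\label{intro pieri}
Let $e=\infty$, and let $\pi=\langle\fm\rangle$ in the Zelevinsky classification.
\begin{enumerate}
\item The socle and cosocle of $\pi^{(i)}$ are isomorphic to $\bigoplus\langle\fm^S\rangle$, summed over the good $S$ with $|S|=i$.
\item We have $\hd(\pi)=\fh$. For good $S$, the unique $\le_Z$-minimal $\fn$ with $D_\fn(\pi)\cong\langle\fm^S\rangle$ is $\fn_S$, and $\fr(\fn_S,\fh)=\fq_S$.
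\item If $D_\fn(\pi)\neq0$, there is, up to scalar, one non-zero map $D_\fn(\pi)\boxtimes\tl(\fn)\to\pi$. It is injective if and only if $\fn$ is minimal.
\item The good subsets correspond bijectively to the irreducible components of the variety of subrepresentations of the quiver representation of type $\hd(\pi)$.
\end{enumerate}
\end{theorem}

Part (3) proves the embedding model. To our knowledge, (1) and (4) are also new over $\mathbb C$.

\begin{theorem}[=Theorem \ref{modular}+Corollary \ref{sym}]
Let $e<\infty$. Chan's criteria, and parts (2) and (3) of Theorem \ref{intro pieri}, extend to multisegments whose letters omit a fixed residue. For $i<e$, the socle of $\pi^{(i)}$ is given by good subsets for every simple $\pi$. In particular, this determines
\[ \Hom_{S_{n-i}\times S_i}(D^\mu\boxtimes\sgn,D^\lambda) \]
in characteristic $p$ for all $i<p$ and all $p$-regular partitions $\lambda,\mu$.
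\end{theorem}

One would like to drop the condition $i<e$, but the classification does not survive this. At $i=e$ the St-derivative need not be well defined, and the answer depends on the characteristic of $\Bbbk$ and not only on $e$ (Proposition \ref{sharp}). When the $i$ removed letters include every residue, we prove multiplicity one only, and we do not determine the socle.

\subsection{Remarks}

From \cite{ChI} the proofs use only what is recalled in Section \ref{ss removal}. The exhaustion theorem of \cite{ChQ}, the uniqueness theorem of \cite{ChII}, the double derivative theorem of \cite{ChI} and a computation of $\hd$ as in \cite{CP} are recovered on the way, over any field. We do not treat the further conjectures in \cite[Section 13]{ChIII}.

Lemma \ref{Jpart} is a form of the highest $\rho$-derivative technique of \cite{GV,Ja,Mi}. The operation $c*$ is a generic extension in the sense of Reineke \cite{Re}. The use of generic subrepresentations and quotients to predict socles comes from work of Aizenbud, Lapid and M\'inguez; see \cite{LM,Dr} for recent socle formulas for products with a rigid factor. Those formulas are not used here.

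\subsection{Organization of this article}

Section \ref{s prelim} fixes notations, and Section \ref{s mult} proves multiplicity one. Section \ref{s sign} studies sign vectors. Section \ref{s descent} sets up an induction on the number of segments, and Section \ref{s comb} treats its combinatorics. Sections \ref{s pieri} and \ref{s grass} prove Theorem \ref{intro pieri}. Section \ref{s modular} deals with $e<\infty$.

\section{Preliminaries}\label{s prelim}

\subsection{Products}

Let $\rho_c$ be the one-dimensional $H_1$-module with letter $c$. Let $M\times M'$ be the module coinduced from $M\boxtimes M'$; this is exact in both variables. Maps between a module and an outer tensor product are taken over the parabolic subalgebra. A \emph{sign vector} is a vector on which every $T_j$ acts by $-1$, and $M^\sgn$ is the space of these. The algebra $Z_n$ of symmetric polynomials in the $X_j$ is central. We use the following standard facts \cite{GV,Kl05,Va}.

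\begin{itemize}
\item[(F1)] $\Hom(\pi,M\times M')=\Hom(\pi,M\boxtimes M')$ and $\Hom(M'\times M,\pi)=\Hom(M\boxtimes M',\pi)$.
\item[(F2)] (Geometric lemma.) The restriction of $M_1\times M_2$ to $H_m\otimes H_i$ has a filtration whose layers are coinduced from the restrictions of $M_1\boxtimes M_2$ to $(H_{m_1}\otimes H_{m_2})\otimes(H_{i_1}\otimes H_{i_2})$. Here $m_1+m_2=m$, and $M_l$ is a module for $H_{m_l+i_l}$. The words of $M_1\times M_2$ are the shuffles of words of $M_1$ and $M_2$.
\item[(F3)] The anti-involution fixing the generators gives a duality $M\mapsto M^*$. It fixes simple modules, commutes with restriction and reverses products. Hence $\Hom(\tau\boxtimes A,\pi)\cong\Hom(\pi,\tau\times A^*)$ for simple $\tau,\pi$.
\item[(F4)] (Kato.) The module $\rho_c^{\times m}$ is the only simple module with word $(c,\dots,c)$. Its restrictions to parabolic subalgebras have simple socles.
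\item[(F5)] $(M\times M')^\sgn\cong M^\sgn\otimes M'^{\,\sgn}$, by restriction to the finite Hecke algebra.
\end{itemize}
We also use the theorem of Brundan-Kleshchev and Rouquier \cite{BK,Ro}.
\begin{itemize}
\item[(F6)] Modules with a given multiset of letters are equivalent to nilpotent modules over a quiver Hecke algebra. This algebra depends only on $\Bbbk$, the multiset and the subquiver spanned by the letters, where $c$ is joined to $c+1$. The equivalences respect words and parabolic restriction, and hence products.
\end{itemize}

\subsection{Zelevinsky classification}

Let $e=\infty$. The following results of \cite{Ze} hold over $\Bbbk$; see \cite{Va,KR} and (F6).
\begin{itemize}
\item[(Z1)] For pairwise unlinked segments, the product of the $\langle\Delta\rangle$ is simple and independent of the order. The same holds for the $\St(\Delta)$.
\item[(Z2)] With $\fm$ listed as in Section \ref{ss main}, the module $\zeta(\fm)=\langle\Delta_r\rangle\times\dots\times\langle\Delta_1\rangle$ has a simple socle $\langle\fm\rangle$, which occurs in it once. This parametrizes the simple modules.
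\item[(Z3)] If the letters of a simple module are distinct, the relative order of $c$ and $c+1$ is the same in all its words.
\end{itemize}
For $a\le b$, put
\[ \rk_{a,b}(\fx)=\#\{\Delta\in\fx:\Delta\supset[a,b]\},\qquad \eps_{a,b}(\fx)=\rk_{a,b}(\fx)-\rk_{a-1,b}(\fx). \]
So $\eps_{a,b}(\fx)$ counts the segments $[a,b']$ of $\fx$ with $b'\ge b$. For multisegments with the same letters, $\fx\le_Z\fx'$ if and only if $\rk_{a,b}(\fx)\ge\rk_{a,b}(\fx')$ for all $a\le b$ \cite{AD}. The operation $c*$ raises $\rk_{c,b}(\fx)$ by one for $c\le b\le t_{c+1}(\fx)$, and changes no other rank.

\subsection{Highest derivative multisegments and the removal process}\label{ss removal}

Let $e=\infty$. For simple $\pi$, let $\eps_{a,b}(\pi)$ be the largest $s$ such that $\pi\into\sigma\times\St([a,b])^{\times s}$ for some simple $\sigma$. The multisegment $\hd(\pi)$ is characterized by $\eps_{a,b}(\hd(\pi))=\eps_{a,b}(\pi)$; see \cite[Lemma 4.1, Proposition 5.2]{ChI}.

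The removal process is defined in \cite[Definition 8.2]{ChI}, with a correction in \cite{ChIII}. By \cite[Lemmas 8.7 and 8.12]{ChI}, it is determined by $\fr(\emptyset,\fh)=\fh$ and the following recursion. Let $[a,p]$ be a shortest segment of $\fn$ among those with the smallest left end. Let $h\ge p$ be minimal with $[a,h]\in\fh$. Then
\begin{equation}\label{removal}
\fr(\fn,\fh)=\fr\bigl(\fn-[a,p]+[a+1,p],\ \fh-[a,h]+[a+1,h]\bigr).
\end{equation}
If there is no such $h$, then $\fr(\fn,\fh)=\infty$.

\begin{theorem}[{\cite[Theorem 1.5]{ChI}}]\label{chan}
Let $\Bbbk=\mathbb C$, let $q$ be a prime power and let $\pi$ be simple. Then $D_\fn(\pi)\neq0$ if and only if $\fr(\fn,\hd(\pi))\neq\infty$. Two non-zero derivatives $D_\fn(\pi)$ and $D_{\fn'}(\pi)$ are isomorphic if and only if $\fr(\fn,\hd(\pi))=\fr(\fn',\hd(\pi))$.
\end{theorem}

\subsection{Multiplicity spaces}

Let $e$ be arbitrary. For a simple $H_{n-i}$-module $\tau$ and an $H_n$-module $M$, consider the $H_i$-module
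\[ \K(\tau,M)=\Hom_{H_{n-i}}(\tau,M). \]
Then $\tau\boxtimes\K(\tau,M)\into M$ and $\Hom(\tau,M^{(i)})=\K(\tau,M)^\sgn$. If $M$ is simple, then $Z_i$ acts on $\K(\tau,M)$ by scalars, because $Z_n$ and $Z_{n-i}$ do.

For a set $J$ of letters, a \emph{$J$-module} is a module with all letters in $J$. Let $\ell_J(M)$ be the greatest length of a suffix of a word of $M$ having all letters in $J$. By (F2), $\ell_J$ is additive on products.

\begin{lemma}\label{Jpart}
\begin{enumerate}
\item Each simple $\pi$ is the socle of $\pi'\times\pi''$ for a unique pair of simple modules such that $\ell_J(\pi')=0$ and $\pi''$ is a $J$-module. Every such pair occurs. The summand of the restriction of $\pi$ on which the last $\ell_J(\pi)$ letters lie in $J$ is $\pi'\boxtimes\pi''$.
\item Let $\tau$ be simple and let $A$ be a $J$-module. If $\tau'\cong\pi'$, then
\[ \Hom(\tau\boxtimes A,\pi)\cong\Hom(\tau''\boxtimes A,\pi'') \]
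naturally in $A$, and so $\K(\tau,\pi)\cong\K(\tau'',\pi'')$. Otherwise the left side is zero.
\end{enumerate}
The same statements hold with left and right exchanged in (1).
\end{lemma}

\begin{proof}
A simple quotient $\pi'\boxtimes\pi''$ of the summand in (1) has $\ell_J(\pi')=0$ and gives $\pi\into\pi'\times\pi''$. For any such pair, (F2) shows that the corresponding summand of $\pi'\times\pi''$ is just $\pi'\boxtimes\pi''$. Hence exactly one composition factor attains $\ell_J(\pi'\times\pi'')$. By (F1), every simple submodule attains it. This proves (1).

By (F3), the left side of (2) is $\Hom(\pi,\tau\times A^*)$. By (F1) and (F2), it vanishes unless $\ell_J(\pi)=\ell_J(\tau)+\ell_J(A)$. In that case $\pi$ has no non-zero map to $((\tau'\times\tau'')/\tau)\times A^*$, whose $\ell_J$ is smaller. So the space equals
\[ \Hom(\pi,\tau'\times\tau''\times A^*)=\Hom(\pi',\tau')\otimes\Hom(\pi'',\tau''\times A^*), \]
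and we apply (F3) again.
\end{proof}

\begin{lemma}\label{onelayer}
Let $\pi\into M_1\times M_2$, and let $\tau_1\boxtimes\tau_2$ be a simple quotient of a restriction of the simple module $\tau$. Suppose that every non-zero map $\tau\to M_1\boxtimes M_2$, over any of the algebras $H_{m_1}\otimes H_{m_2}$ in (F2), is a map over the algebra of $\tau_1\boxtimes\tau_2$ and factors through that quotient. Then
\[ \K(\tau,\pi)\into\K(\tau_1,M_1)\times\K(\tau_2,M_2). \]
\end{lemma}

\begin{proof}
Apply the left exact functor $\K(\tau,-)$ to the filtration in (F2). By (F1), its value on a layer is coinduced from $\Hom_{H_{m_1}\otimes H_{m_2}}(\tau,M_1\boxtimes M_2)$. At most one layer contributes, and it gives the stated product.
\end{proof}

\section{Multiplicity one}\label{s mult}

\begin{theorem}\label{multone}
For any $\Bbbk$ and $q$, and simple modules $\tau,\pi$, we have $\dim\Hom(\tau,\pi^{(i)})\le1$.
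\end{theorem}

\begin{proof}
We show $\dim\K(\tau,\pi)^\sgn\le1$ by induction on $n$, the case $n=0$ being trivial. Let $c$ be the first letter of a word of $\pi$. The left version of Lemma \ref{Jpart}(1) and (F4) give
\[ \pi\into\rho_c^{\times m}\times\pi_0,\qquad \tau\into\rho_c^{\times s}\times\tau_0, \]
where $m\ge1$ and no word of $\pi_0$ or $\tau_0$ begins with $c$.

Consider a non-zero map $\tau\to\rho_c^{\times m}\boxtimes\pi_0$ over $H_{m_1}\otimes H_{m_2}$. It shows that some word of $\tau$ begins with $m_1$ letters $c$. It also embeds $\tau$ in a product in which no word begins with $m_1+1$ letters $c$. So $m_1=s\le m$, and the map factors through $\rho_c^{\times s}\boxtimes\tau_0$. If $\K(\tau,\pi)\ne0$, Lemma \ref{onelayer} therefore gives
\[ \K(\tau,\pi)\into\K(\rho_c^{\times s},\rho_c^{\times m})\times\K(\tau_0,\pi_0). \]

Put $j=m-s$. The first factor is a module for the quotient of $H_j$ by a maximal ideal of $Z_j$. This quotient has dimension $(j!)^2$ and has the simple module $\rho_c^{\times j}$ of dimension $j!$, so it is a matrix algebra. The first factor is thus a sum of copies of $\rho_c^{\times j}$, and there is one copy by (F4). Now apply (F5) and the induction hypothesis.
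\end{proof}

\section{Sign vectors in dual standard modules}\label{s sign}

The next lemma is a case of Kato's cyclicity criterion \cite{Ka}. We prove it for the fields needed here.

\begin{lemma}\label{cyclic}
Let $J$ be an interval with fewer than $e$ elements, and let $\beta=\{c_1\le\dots\le c_i\}$ be a multiset in $J$. Then $\Lambda_\beta=\rho_{c_1}\times\dots\times\rho_{c_i}$ is generated by a sign vector. If $Z_i$ acts on a module $K$ by the same scalars as on $\Lambda_\beta$, then $\Hom(\Lambda_\beta,K)\cong K^\sgn$.
\end{lemma}

\begin{proof}
Let $v\neq0$ be the sign vector of $\Lambda_\beta$, unique up to scalar by (F5). Write $v_w$ for its component of word $w$. Suppose that $v_w\neq0$ and $w_j<w_{j+1}$, but $v_{s_jw}=0$. Then $T_jv_w=-v_w$, so $\Bbbk[X]v_w$ is stable under $T_j$ and has only the word $w$. A simple quotient of it, under $T_j$ and $\Bbbk[X]$, is one-dimensional with $T_j=-1$. This forces $w_j\equiv w_{j+1}+1$ modulo $e$, which is impossible in $J$.

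Hence $v$ has a non-zero component in the weakly decreasing word. By (F1), (F2) and (F4), the space of that word is a simple module for a parabolic subalgebra, and $\Lambda_\beta$ is induced from it. So $v$ generates $\Lambda_\beta$. The universal module generated by a sign vector with the given action of $Z_i$ has dimension $i!$, and is therefore $\Lambda_\beta$.
\end{proof}

\emph{From here to the end of Section \ref{s grass}, we assume $e=\infty$.} Part (1) below is the analogue of a theorem of Jacquet-Shalika \cite{JS}.

\begin{lemma}\label{standard}
\begin{enumerate}
\item The module $\tl(\fn)$ is generated by its sign vector.
\item The sign vector of $\tl(\fn)\times\rho_c$ generates a copy of $\tl(c*\fn)$.
\item If $\tau\boxtimes\tl(\fn)\into\pi$ with $\tau,\pi$ simple, then $\eps_{a,b}(\fn)\le\eps_{a,b}(\pi)$ for all $a\le b$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $b'\ge b$, (F1) gives $\St([a,b])\times\St([b+1,b'])\onto\St([a,b'])$. Use this repeatedly, commuting segments with left end $a$ by (Z1). For $b_1,\dots,b_s\ge b$ we obtain
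\begin{equation}\label{surj}
\St([a,b])^{\times s}\times\prod_j\St([b+1,b_j])\onto\prod_j\St([a,b_j]).
\end{equation}

(1) Take $b=a$, the smallest left end of $\fn$. By \eqref{surj} and induction, $\tl(\fn)$ is a quotient of some $\Lambda_\beta$. Apply Lemma \ref{cyclic} and (F5).

(2) Let $t=t_{c+1}(\fn)$. Move $\rho_c$ to the left past the segments with left end greater than $c+1$. Then use $\St([c,t])\into\St([c+1,t])\times\rho_c$, and move $\St([c,t])$ past the other segments with left end $c+1$, all of which it contains. This gives $\tl(c*\fn)\into\tl(\fn)\times\rho_c$. Conclude by (1) and (F5).

(3) Split $\fn=\fn_<+\fn_\ge$ according to whether the left end is less than $a$. No word of $\tl(\fn_<)$ ends in a letter $\ge a$. So $\tl(\fn_<)\boxtimes\tl(\fn_\ge)$ is a summand of the restriction of $\tl(\fn)$. Put $s=\eps_{a,b}(\fn)$. By \eqref{surj}, $\tl(\fn_\ge)$ is a quotient of $\St([a,b])^{\times s}\times A$ for some $A$, so (F1) gives a non-zero map $A\boxtimes\St([a,b])^{\times s}\to\tl(\fn_\ge)$. Hence $\sigma\boxtimes\St([a,b])^{\times s}\into\pi$ for some simple $\sigma$. Apply (F3).
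\end{proof}

\section{Removing the first segment}\label{s descent}

Let $\pi=\langle\fm\rangle$, with the notations of Section \ref{ss main}. Put $\fm_2=\fm-\Delta_1$ and $\pi_2=\langle\fm_2\rangle$. Call $S$ \emph{ordered} if, among equal segments of $\fm$, those indexed by $S$ come last. This means that truncation preserves the order of the list. An ordered $S$ is determined by $\fm^S$.

\subsection{Descent}

\begin{proposition}\label{descent}
Let $\tau$ be a simple submodule of $\pi^{(i)}$. Then:
\begin{enumerate}
\item $\tau\cong\langle\fm^S\rangle$ for an ordered $S$ with $|S|=i$;
\item the sign vector of $\K(\tau,\pi)$ generates $\tl(\fn_S)$, so that $\tau\boxtimes\tl(\fn_S)\into\pi$;
\item $\langle\fm_2^{S_2}\rangle\into\pi_2^{(|S_2|)}$, where $S_2=S\setminus\{1\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use induction on $r$. Write $\Delta_1=[a,c]$ and $\tau=\langle\fp\rangle$. All letters of $\fp$ are $\ge a$. Put $c'=t_a(\fp)$, $\fp_2=\fp-[a,c']$ and $\tau_2=\langle\fp_2\rangle$.

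\smallskip
\noindent{\bf Step 1: Isolate the first segment.} Let $\pi^+=\langle(a-1)*\fm\rangle$ and $\tau^+=\langle(a-1)*\fp\rangle$. In $\zeta((a-1)*\fp)$, move $\langle[a-1,c']\rangle$ to the left past the segments with left end $a$, which it contains. Embed it in $\rho_{a-1}\times\langle[a,c']\rangle$, and move $\rho_{a-1}$ past the segments with left end greater than $a$. This gives $\tau^+\into\rho_{a-1}\times\zeta(\fp)$.

For $J=[a,\infty)$, it follows from (F1) and (Z2) that the pair attached to $\tau^+$ in Lemma \ref{Jpart} is $(\rho_{a-1},\tau)$. Likewise the pair attached to $\pi^+$ is $(\rho_{a-1},\pi)$. Hence $\K(\tau,\pi)\cong\K(\tau^+,\pi^+)$.

\smallskip
\noindent{\bf Step 2: Remove it.} By (Z2),
\begin{equation}\label{plus}
\pi^+\into\pi_2\times\langle[a-1,c]\rangle,\qquad \tau^+\into\tau_2\times\langle[a-1,c']\rangle.
\end{equation}
The letter $a-1$ occurs in neither $\pi_2$ nor $\tau_2$. Consider the least length of a suffix containing $a-1$ in a word of $\tau^+$. By (F1), (F2) and \eqref{plus}, it is $c'-a+2$. In the same way, a non-zero map $\tau^+\to\pi_2\boxtimes\langle[a-1,c]\rangle$ over $H_{m_1}\otimes H_{m_2}$ shows that it is $m_2$. So $m_2=c'-a+2$ and $c'\le c$.

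The summand of the restriction of $\tau^+$ having $a-1$ among the last $m_2$ letters is $\tau_2\boxtimes\langle[a-1,c']\rangle$, by (F2). Thus Lemma \ref{onelayer} gives
\[ \K(\tau,\pi)\into\K(\tau_2,\pi_2)\times\langle[c'+1,c]\rangle. \]
The left side has a non-zero sign vector. By (F5), $c'\in\{c,c-1\}$ and $\tau_2$ embeds in a derivative of $\pi_2$. Take $S_2$ from the induction hypothesis, and put $1\in S$ exactly when $c'=c-1$. Then $S$ is ordered, because $c'=t_a(\fp)$. This proves (1) and (3). Part (2) follows from the induction hypothesis and Lemma \ref{standard}(2).
\end{proof}

\subsection{Highest and double derivatives}

The sign idempotent is fixed by the anti-involution, so $\pi^{(i)}$ is self-dual. Its socle and cosocle are therefore isomorphic. Put $\fm^-=\fm^{\{1,\dots,r\}}$. The next lemma is \cite[Theorem 8.1]{Ze}, and we check it over $\Bbbk$ as in \cite[Proposition 3.6]{ChI}.

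\begin{lemma}\label{highest}
We have $\pi^{(i)}=0$ for $i>r$, and $\pi^{(r)}\cong\langle\fm^-\rangle$.
\end{lemma}

\begin{proof}
The vanishing follows from Proposition \ref{descent}(1). The self-dual module $\pi^{(r)}$ embeds in $\zeta(\fm)^{(r)}\cong\zeta(\fm^-)$. By (Z2), it is $0$ or $\langle\fm^-\rangle$.

Reorder $\zeta(\fm)$ by decreasing right ends, using (Z1). Working from right to left, embed each $\langle[a,c]\rangle$ in $\langle[a,c-1]\rangle\times\rho_c$, treating all segments with the same right end $c$ together. The factor $\rho_c$ commutes with the untruncated segments ending in $c$, and with the truncated segments ending in a letter $\le c-2$. This gives $\pi\into\zeta(\fm^-)\times\Lambda_\beta^*$, where $\beta$ is the multiset of right ends. By (F1) and (F3), there is a non-zero map $\zeta(\fm^-)^*\boxtimes\Lambda_\beta\to\pi$. So $\pi^{(r)}\neq0$ by Lemma \ref{cyclic}.
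\end{proof}

\begin{proposition}\label{double}
For $i\le r$ we have $\pi^{(i)}=H_{n-i}\cdot\pi^{(r)}$. Consequently $\langle\fm^-\rangle\into\tau^{(r-i)}$ for every simple submodule $\tau$ of $\pi^{(i)}$.
\end{proposition}

\begin{proof}
The case $i=0$ is clear. Let $i\ge1$, and put $V=\pi^{(r)}$, $p=n-r$ and $m=n-i+1$. Let $y$ be the sign idempotent for the last $i$ positions; it commutes with $H_{m-1}$. By induction, $\pi^{(i)}=yH_mV$. Also
\[ H_m=\sum_{j\le m}H_{m-1}T_{m-1}\cdots T_j\,\Bbbk[X_j]. \]
So it suffices to show that $yu\in H_{m-1}V$ for $u=T_{m-1}\cdots T_jX_j^sv$ with $v\in V$.

Suppose $j>p$. Moving the $T$'s to the right gives $u=f(X)v$ for a polynomial $f$. By the Satake isomorphism, $yfy=gy$ with $g$ symmetric in the last $i$ variables. Such a $g$ lies in $\Bbbk[X_1,\dots,X_{m-1}]\cdot Z_n$. Since $yv=v$ and $Z_n$ acts by scalars, $yu\in H_{m-1}v$.

Suppose $j\le p$. As $V$ is stable under $H_p$, we may assume $u=T_{m-1}\cdots T_pv$. Antisymmetrizing the positions $p,\dots,n$ gives
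\[ \sum_{l=p}^n(-q)^{p-l}\,T_{l-1}\cdots T_pv\in\pi^{(r+1)}=0. \]
The terms with $l<m$ lie in $H_{m-1}v$. Since $u\in\pi^{(i-1)}$, the terms with $l\ge m$ add up to a non-zero multiple of $yu$. This proves the first assertion.

For the second, $\tau$ is also a quotient of $\pi^{(i)}$. The image of $V$ in $\tau$ is non-zero and lies in $\tau^{(r-i)}$. Apply Lemma \ref{highest}.
\end{proof}

\subsection{The highest derivative multisegment}

\begin{proposition}\label{hd}
We have $\eps_{a,b}(\pi)=\eps_{a,b}(\fh)$ for all $a\le b$. That is, $\hd(\pi)=\fh$.
\end{proposition}

\begin{proof}
Lemma \ref{highest} and Proposition \ref{descent}(2) give $\langle\fm^-\rangle\boxtimes\tl(\fh)\into\pi$. So $\eps_{a,b}(\pi)\ge\eps_{a,b}(\fh)$ by Lemma \ref{standard}(3).

Let $\kappa_{a,b}(M)$ be the greatest number of letters $b$ in a suffix of a word of $M$ having all letters in $[a,b]$. Put $\kappa_{b+1,b}=0$. These numbers are additive on products, and
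\begin{equation}\label{kappa}
\kappa_{a,b}(\tl(\fx))=\rk_{b,b}(\fx)-\rk_{a-1,b}(\fx).
\end{equation}
If $\pi\into\sigma\times\St([a,b])^{\times s}$ with $\sigma$ simple, then (F2) and (F1) give
\begin{equation}\label{kappa2}
\kappa_{a+1,b}(\pi)\le\kappa_{a+1,b}(\sigma)\le\kappa_{a,b}(\sigma)\le\kappa_{a,b}(\pi)-s.
\end{equation}
By \eqref{kappa} and \eqref{kappa2}, the proposition follows from the next claim.

\smallskip
\noindent{\it Claim:} $\kappa_{a,b}(\pi)=\kappa_{a,b}(\tl(\fh))$.

\smallskip
The inequality $\ge$ follows from the embedding above. We prove $\le$ by induction on $r$. Put $c=c_1$. We have $\pi\into\pi_2\times\langle\Delta_1\rangle$, and $\kappa_{a,b}(\langle\Delta_1\rangle)$ is $1$ if $c=b$ and $0$ otherwise. Comparing with \eqref{kappa} for $\fh=c*\fh_2$, this settles every case except when $c=a-1$ and $\eps_{a,b}(\fh_2)>0$. In that case we need $\kappa_{a,b}(\pi)\le\kappa_{a,b}(\pi_2)-1$.

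By the first paragraph, $\pi_2\into\sigma\times\St([a,b])$ for some simple $\sigma$. By \eqref{plus}, $\pi^+$ is a composition factor of $\sigma\times\omega$ for a composition factor $\omega$ of
\[ \St([a,b])\times\langle[a_1-1,a-1]\rangle. \]
Some word of $\pi^+$ ends in $(a_1-1,\dots,a-1)$, and $a_1-1$ is not a letter of $\sigma$. So $a$ precedes $a-1$ in some word of $\omega$, and by (Z3) in all of them. All words of $\omega$ then end in $a-1$, whence $\kappa_{a,b}(\omega)=0$. Using \eqref{kappa2} for $\pi_2$, we get
\[ \kappa_{a,b}(\pi)\le\kappa_{a,b}(\pi^+)\le\kappa_{a,b}(\sigma)\le\kappa_{a,b}(\pi_2)-1. \qedhere \]
\end{proof}

\section{Combinatorics of good subsets}\label{s comb}

For multisegments $\fn,\fq,\fh$, put $d_{a,b}=\rk_{a,b}(\fh)-\rk_{a,b}(\fn)-\rk_{a,b}(\fq)$. Then
\begin{equation}\label{dd}
\eps_{a,b}(\fh)-\eps_{a,b}(\fn)-\eps_{a,b}(\fq)=d_{a,b}-d_{a-1,b}.
\end{equation}
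In this section an empty segment counts as a member of every multisegment.

\begin{definition}
The pair $(\fn,\fq)$ is \emph{tight} for $\fh$ if, for all $a\le b$:
\begin{itemize}
\item[(T1)] $d_{a,b}\ge0$;
\item[(T2)] $d_{a,b}=0$ whenever $[a,b-1]\in\fq$;
\item[(T3)] $d_{a,b}=0$ whenever $[a+1,b]\in\fn$.
\end{itemize}
\end{definition}

\begin{lemma}\label{tight}
Let $(\fn,\fq)$ be tight for $\fh$. Then:
\begin{enumerate}
\item $\eps_{a,b}(\fn)\le\eps_{a,b}(\fh)$ for all $a\le b$;
\item equality holds for $b=t_a(\fq)+1$;
\item $\fr(\fn,\fh)=\fq$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), increasing $b$ reduces us to the case $[a,b]\in\fn$. Then $d_{a-1,b}=0$, and \eqref{dd} applies. For (2), we have $d_{a,b}=0$ and $\eps_{a,b}(\fq)=0$, so \eqref{dd} gives the opposite inequality.

We prove (3) from (T1) and (T2) alone, by induction on the number of letters of $\fn$. We first show that $d_{a,b}=0$ for all $b$ if $\fn$ has no letter $\le a$. By induction on $a$, we may assume $d_{a-1,b}=0$ for all $b$. Then $d_{a,b}=\eps_{a,b}(\fh)-\eps_{a,b}(\fq)$. Take the largest $b'\le b$ with $[a,b'-1]\in\fq$. Since $\eps_{a,b'}(\fq)=\eps_{a,b}(\fq)$, we get $d_{a,b}\le d_{a,b'}=0$. In particular $\fq=\fh$ when $\fn=\emptyset$.

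Now take $[a,p]$ as in \eqref{removal}. By the previous paragraph, the left side of \eqref{dd} equals $d_{a,b}$. From $d_{a,p}\ge0$ we see that $h$ exists. The step \eqref{removal} lowers $d_{a,b}$ by one for $p<b\le h$, and changes nothing else. For such $b$,
\[ \eps_{a,b}(\fh)=\eps_{a,p}(\fh),\quad \eps_{a,b}(\fn)<\eps_{a,p}(\fn),\quad \eps_{a,b}(\fq)\le\eps_{a,p}(\fq). \]
So $d_{a,b}>d_{a,p}\ge0$. Thus (T1) and (T2) persist, and the induction applies.
\end{proof}

\begin{lemma}\label{goodtight}
If $S$ is good, then $(\fn_S,\fq_S)$ is tight for $\fh$. For fixed $\fm$, a good $S$ is determined by $\fq_S$, and hence also by $\fn_S$.
\end{lemma}

\begin{proof}
By induction, $(\fn_2,\fq_2)$ is tight for $\fh_2$. Let $d$ refer to this triple. Put $c=c_1$ and
\[ p=t_{c+1}(\fn_2),\qquad s=t_{c+1}(\fq_2),\qquad h=t_{c+1}(\fh_2). \]
Lemma \ref{tight}(1) gives $p\le h$.

\smallskip
\noindent{\bf Case 1:} $1\in S$, so that $t_c(\fq_2)<p$. The step raises $d_{c,b}$ by one for $p<b\le h$. For these $b$, neither $[c,b-1]\in\fq_2$ nor $[c+1,b]\in\fn_2$, so no existing condition is broken. The new segment $[c,p]$ of $\fn_S$ requires $d_{c-1,p}=0$. Now $d_{c,p}=0$ by (T3), and $\eps_{c,p}(\fq_2)=0$. So \eqref{dd} and Lemma \ref{tight}(1) give $d_{c-1,p}\le0$, as required.

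\smallskip
\noindent{\bf Case 2:} $1\notin S$, so that $p\le s$. By Lemma \ref{tight}(2), $\eps_{c+1,s+1}(\fh_2)=\eps_{c+1,s+1}(\fn_2)=0$. Hence
\begin{equation}\label{hs}
h\le s.
\end{equation}
The step lowers $d_{c,b}$ by one for $h<b\le s$. For these $b$, we have $\eps_{c+1,b}(\fh_2)=0<\eps_{c+1,b}(\fq_2)$, so \eqref{dd} gives $d_{c,b}\ge1$. Thus (T1) and the existing equalities persist. The new segment $[c,s]$ of $\fq_S$ requires $d_{c,s+1}=0$. This holds because $d_{c,s+1}=d_{c+1,s+1}=0$ by \eqref{dd} and (T2).

\smallskip
It remains to recover $S$ from $\fq_S$; note that $h$ depends only on $\fm$. In Case 1, $t_c(\fq_S)<h$ and $\fq_2=\fq_S$. In Case 2, $t_c(\fq_S)\ge s\ge h$. Moreover $\fq_2$ then has no segment $[c,s']$ with $h\le s'<s$, because $d_{c,s'+1}\ge1$. So $s$ is the least integer $\ge h$ with $[c,s]\in\fq_S$. Thus $\fq_S$ determines both the case and $\fq_2$, and we conclude by induction. Finally, $\fn_S$ determines $\fq_S$ by Lemma \ref{tight}(3).
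\end{proof}

\section{The Pieri rule and minimal models}\label{s pieri}

\subsection{Necessity}

\begin{proposition}\label{necessary}
The ordered subset $S$ in Proposition \ref{descent} is good.
\end{proposition}

\begin{proof}
We use induction on $r$. By Proposition \ref{descent}(3), $S_2$ is good. It remains to check Definition \ref{good} for $j=1$. Put $c=c_1$.

\smallskip
\noindent{\bf Case 1:} $1\notin S$. Then $\fn_S=\fn_2$. Put $b=t_{c+1}(\fq_2)+1$. Proposition \ref{descent}(2), Lemma \ref{standard}(3) and Proposition \ref{hd} give
\[ \eps_{c+1,b}(\fn_2)\le\eps_{c+1,b}(c*\fh_2)=\max\{\eps_{c+1,b}(\fh_2)-1,\,0\}. \]
On the other hand, $\eps_{c+1,b}(\fh_2)=\eps_{c+1,b}(\fn_2)$ by Lemmas \ref{goodtight} and \ref{tight}(2). So this number is $0$, which means $t_{c+1}(\fn_2)\le t_{c+1}(\fq_2)$.

\smallskip
\noindent{\bf Case 2:} $1\in S$. If $\Delta_1=[c,c]$, then every segment of $\fm$ ending in $c$ equals $\Delta_1$, and its index lies in $S$ because $S$ is ordered. So $t_c(\fq_2)=c-1$ and the condition holds.

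Otherwise, Proposition \ref{double} gives $\langle\fm^-\rangle\into\langle\fm^S\rangle^{(r-i)}$. The ordered subset for this embedding is the complement of $S$. The multisegment $\fm^S$ has at most $r$ segments, and its first segment ends in $c-1$ and is not truncated. So Case 1 applies to it, and gives
\[ t_c(\fq_2)\le t_{c+1}(\mathfrak u)-1. \]
Here $\mathfrak u$ is built like $\fn_2$, but skipping those $j\in S$ for which $\Delta_j$ is a singleton, since these disappear from $\fm^S$.

It suffices to show $\eps_{a,b}(\mathfrak u)\le\eps_{a,b}(\fn_2)$ for all $a\le b$. We follow the two constructions in parallel. An operation $z*$ makes the changes
\[ \eps_{z+1,b}\mapsto\max\{\eps_{z+1,b}-1,0\},\quad \eps_{z,b}\mapsto\eps_{z,b}+\min\{\eps_{z+1,b},1\}\quad(b>z), \]
and $\eps_{z,z}\mapsto\eps_{z,z}+1$. These are monotone, so a step made on both sides preserves the inequalities.

Suppose a singleton $\Delta_j=[z,z]$ is skipped. Every segment of the list with index greater than $j$ and right end $z+1$ is a singleton. Hence the current stage of $\mathfrak u$ has no letter $z+1$, and its numbers $\eps_{z+1,b}$ vanish. These are the only numbers that $z*$ lowers on the other side. So the inequalities persist.
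\end{proof}

\subsection{Proof of the rule}

\begin{theorem}\label{pieri}
Let $e=\infty$. The derivatives $D_\Delta$ are well defined, and Theorem \ref{chan} holds over $\Bbbk$. Parts (1), (2) and (3) of Theorem \ref{intro pieri} hold.
\end{theorem}

\begin{proof}
\noindent{\bf Step 1: Independence of the field.} Let $\tau\boxtimes\St(\Delta)\into\pi$ with $\Delta=[a,b]$. By Propositions \ref{descent} and \ref{necessary}, $\tau\cong\langle\fm^S\rangle$ for a good $S$ with $\fn_S=\{\Delta\}$. There is at most one such $S$, by Lemma \ref{goodtight}. By Proposition \ref{hd} and (F3), such a $\tau$ exists if and only if $\eps_{a,b}(\fh)>0$.

So $D_\Delta$ is well defined. Both $D_\Delta$ and $\hd$ are given on Zelevinsky multisegments by rules that do not depend on $(\Bbbk,q)$. Therefore Theorem \ref{chan} holds over $\Bbbk$.

\smallskip
\noindent{\bf Step 2: The image of $\tl(\fn)$.} Let $\tau=D_\fn(\pi)\neq0$. By (F1), there is a non-zero map $\tl(\fn)\to\K(\tau,\pi)$. By Lemma \ref{standard}(1) it is non-zero on the sign vector, and by Theorem \ref{multone} it is unique up to scalar. Propositions \ref{descent} and \ref{necessary} give $\tau\cong\langle\fm^{S'}\rangle$ for an ordered good $S'$, and show that the image of the map is $\tl(\fn_{S'})$. The numbers $\kappa_{a,b}$ cannot increase in a quotient. So \eqref{kappa} gives
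\begin{equation}\label{leZ}
\fn_{S'}\le_Z\fn.
\end{equation}
For the same reason, the map is injective if and only if $\fn=\fn_{S'}$.

\smallskip
\noindent{\bf Step 3: Every good subset occurs.} Let $S$ be good. Lemmas \ref{goodtight} and \ref{tight}(3) give $\fr(\fn_S,\fh)=\fq_S$. So $D_{\fn_S}(\pi)\neq0$, and Step 2 attaches an ordered good $S'$ to $\fn_S$. Different $S$ have different $\fq_S$, and hence different $S'$ by Theorem \ref{chan}.

Thus $S\mapsto S'$ permutes the finite set of good subsets, and all good subsets are ordered. Applying \eqref{leZ} around each cycle gives $\fn_{S'}=\fn_S$, so $S'=S$ by Lemma \ref{goodtight}. We conclude that $D_{\fn_S}(\pi)\cong\langle\fm^S\rangle$ embeds in $\pi^{(|S|)}$.

With Proposition \ref{necessary} and Theorem \ref{multone}, this proves (1). Part (2) follows from Proposition \ref{hd} and \eqref{leZ}, and (3) follows from Step 2.
\end{proof}

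Minimality can now be tested by rank conditions alone.

\begin{corollary}\label{alltight}
The map $S\mapsto(\fn_S,\fq_S)$ is a bijection from good subsets to pairs that are tight for $\hd(\pi)$.
\end{corollary}

\begin{proof}
Only surjectivity is left. Let $(\fn,\fq)$ be tight. By Lemma \ref{tight}(3) and Theorem \ref{pieri}, there is a good $S$ with $\fq_S=\fq$ and $\fn_S\le_Z\fn$. If $[a,b]\in\fn$, then (T3) for $\fn$ and (T1) for $\fn_S$ force $\rk_{a-1,b}(\fn_S)=\rk_{a-1,b}(\fn)$. Hence $\eps_{a,b}(\fn_S)\ge\eps_{a,b}(\fn)$ for these $[a,b]$, and so for all $a\le b$. For each $b$, both sides sum over $a$ to the multiplicity of the letter $b$. So they are equal, and $\fn_S=\fn$.
\end{proof}

\begin{example}
Take $\fm=\{[0,1],[1,2],[1,1]\}$, as in \cite[Example 10.3]{ChI}. The good subsets are $\emptyset$, $\{3\}$, $\{1,2\}$, $\{1,3\}$ and $\{1,2,3\}$. Hence
\[ \soc\pi^{(2)}\cong\langle[0,0]+[1,1]+[1,1]\rangle\oplus\langle[0,0]+[1,2]\rangle. \]
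The corresponding minimal sequences are $\{[1,2]\}$ and $\{[1,1],[1,1]\}$.
\end{example}

\section{Quiver Grassmannians}\label{s grass}

A multisegment defines a complex representation $V$ of the quiver with arrows $x:V_{c+1}\to V_c$, such that $\rk_{a,b}$ is the rank of $V_b\to V_a$. We call the multisegment the \emph{type} of $V$. Let $\mathrm{Gr}(V)$ be the variety of all subrepresentations.

\begin{theorem}\label{grass}
Let $V$ have type $\hd(\pi)$. The irreducible components of $\mathrm{Gr}(V)$ correspond bijectively to the good subsets $S$. A general point $U$ of the component of $S$ has type $\fn_S$, and $V/U$ has type $\fq_S$.
\end{theorem}

\begin{proof}
\noindent{\bf Step 1: Tightness and tangent spaces.} Let $U\subset V$ and $Q=V/U$, and write $\hom=\dim\Hom$. The scheme-theoretic tangent space at $U$ is $\Hom(U,Q)$. The locus of subrepresentations isomorphic to $U$ is irreducible of dimension $\hom(U,V)-\hom(U,U)$. The locus of those with quotient isomorphic to $Q$ is irreducible of dimension $\hom(V,Q)-\hom(Q,Q)$. The types of $U,Q,V$ satisfy (T1), and
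\[ \hom([a+1,b],M)=\dim M_b-\rk_{a,b}(M),\quad \hom(M,[a,b-1])=\dim M_a-\rk_{a,b}(M). \]
So the types of $U$ and $Q$ form a tight pair exactly when both loci have dimension $\hom(U,Q)$. In that case both loci are dense in one and the same component.

\smallskip
\noindent{\bf Step 2: Each component is tight.} The space $\Hom(U,Q)$ is spanned by maps $\phi$ with indecomposable image $E=U'/U$. As $E$ has no self-extensions, $U'/\ker\phi\cong E\oplus E$. This gives a projective line in $\mathrm{Gr}(V)$ through $U$ with tangent vector $\phi$. So at a general point $U$ of a component, the dimension of the component is $\hom(U,Q)$. The two loci through such a point are dense in the component, so the pair of types is tight. By Corollary \ref{alltight} it comes from a good $S$, and by Step 1 it determines the component.

\smallskip
\noindent{\bf Step 3: Each good subset is realized.} By induction, a representation $W$ of type $\fh_2$ has a subrepresentation $U_2$ of type $\fn_2$ with quotient $Q_2$ of type $\fq_2$. Put $c=c_1$ and $h=t_{c+1}(\fh_2)$.

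A linear form $\xi$ on $W_{c+1}$ defines an extension $W^\xi$. It is obtained by adding to $W_c$ a line killed by $x$, and replacing $x$ by $(x,\xi)$ on $W_{c+1}$. Its type is $c*\fh_2$ if $h=c$, or if $\xi$ is non-zero on $L=\ker x\cap x^{h-c-1}W_h$. This holds for general $\xi$.

If $1\in S$, take $\xi$ general and $U=U_2^\xi\subset W^\xi$. Suppose $1\notin S$. By Step 1, a general map $\phi:W\to Q_2$ is surjective with kernel of type $\fn_2$. If $h>c$, it is also non-zero on $L$, by \eqref{hs}. For a general linear form $\eta$ on $(Q_2)_{c+1}$, the surjection $W^{\eta\phi}\to Q_2^\eta$ has the required types.
\end{proof}

\section{Finite quantum characteristic}\label{s modular}

Let $e<\infty$, and let $J=[j+1,j+e-1]$. We may enlarge $\Bbbk$ so that it contains an element $q'$ of infinite multiplicative order. This changes neither the simple modules nor the dimensions of Hom spaces. By (F6), $J$-modules for $q$ and for $q'$ are identified. The identification preserves products and the modules $\St(\Delta)$ for $\Delta\subset J$.

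\subsection{Simple modules of affine Hecke algebras}

Let $\pi^{(i)}_J$ be the summand of $\pi^{(i)}$ on which the last $i$ letters lie in $J$. If $i<e$, every simple submodule of $\pi^{(i)}$ lies in $\pi^{(i)}_J$ for some $J$, since $i$ letters cannot include all residues. In that range $\pi^{(i)}$ is also self-dual, so its cosocle is isomorphic to its socle.

\begin{theorem}\label{modular}
Let $\pi$ be simple, with $\pi',\pi''$ as in Lemma \ref{Jpart}, and write $\pi''=\langle\fm\rangle$. For every $i$,
\[ \soc\pi^{(i)}_J\cong\bigoplus_{S\ \mathrm{good},\ |S|=i}\soc\bigl(\pi'\times\langle\fm^S\rangle\bigr). \]
For multisegments $\fn$ with letters in $J$, the derivative $D_\fn(\pi)$ is well defined and equals $\soc(\pi'\times D_\fn(\pi''))$. For these $\fn$, Theorem \ref{chan} and Theorem \ref{intro pieri}(2),(3) hold, with $\hd(\pi'')$ in place of $\hd(\pi)$ and $\soc(\pi'\times\langle\fm^S\rangle)$ in place of $\langle\fm^S\rangle$.
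\end{theorem}

\begin{proof}
Lemma \ref{cyclic} applies to both $q$ and $q'$. It gives
\[ \Hom(\tau,\pi^{(i)}_J)\cong\bigoplus_\beta\Hom(\tau\boxtimes\Lambda_\beta,\pi), \]
where $\beta$ runs over multisets of size $i$ in $J$. Thus every assertion concerns maps $\tau\boxtimes A\to\pi$, where $A$ is a product of modules $\St(\Delta)$ with $\Delta\subset J$. By Lemma \ref{Jpart}(2), such maps vanish unless $\tau'\cong\pi'$, and then correspond naturally to maps $\tau''\boxtimes A\to\pi''$. Naturality in $A$ also preserves injectivity. The latter maps involve only $J$-modules, so Theorem \ref{pieri} for $q'$ applies.
\end{proof}

\subsection{Symmetric groups}

Let $D^\lambda$, for $e$-regular partitions $\lambda$, be the simple modules of the finite Hecke algebra, with $D^{(n)}$ trivial. Regard them as $H_n$-modules with $X_1=0$. For $q=1$ these are the simple modules of $\Bbbk S_n$.

Let $\fm_J(\lambda)$ have one segment for each row $x$ of $\lambda$. This segment has length $\lambda_x$, and its right end is the element of $[j,j+e-1]$ congruent to $\lambda_x-x$ modulo $e$.

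\begin{corollary}\label{sym}
Let $i<e$, and let $\lambda,\mu$ be $e$-regular partitions of $n$ and $n-i$. Then $\Hom(D^\mu\boxtimes\sgn,D^\lambda)$ has dimension at most one. It is non-zero if and only if $\fm_J(\mu)=\fm_J(\lambda)^S$ for some $J$ and some good $S$ whose segments all have right ends in $J$.
\end{corollary}

\begin{proof}
Let $c\in J$, and write $D_c=D_{[c,c]}$. For $|S|=1$, Definition \ref{good} is the bracket rule of \cite{Va}. Each segment ending in $c-1$ opens a bracket, each segment ending in $c$ closes one, and $D_c$ truncates the last unmatched segment ending in $c$.

In $\fm_J(\lambda)$ these segments are listed by decreasing length. Two of equal length come from a non-removable node of residue $c$ and the row just below it, and they cancel each other. The others correspond to the addable and removable nodes of residue $c$, from top to bottom. The only omission is the addable node below the last row, which has no effect. So the rule agrees with that of \cite{Kl95,Br98} for $D_c(D^\lambda)$.

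Apply such operators to $D^\lambda$ until all of them vanish, reaching $D^\nu$. By Lemma \ref{Jpart}(2), $(D^\lambda)'=D^\nu$ and $\langle\fm_J(\lambda)\rangle'=\langle\fm_J(\nu)\rangle$. The same sequence of operators takes both $(D^\lambda)''$ and $\langle\fm_J(\lambda)\rangle''$ to the unit module. Each $D_c$ is injective where it is non-zero \cite{GV}, so these two modules correspond under (F6). The same holds for $\mu$, and $\nu\mapsto\fm_J(\nu)$ is injective. Lemma \ref{Jpart}(2) now gives, for every $\beta$ in $J$,
\[ \Hom(D^\mu\boxtimes\Lambda_\beta,D^\lambda)\cong\Hom(\langle\fm_J(\mu)\rangle\boxtimes\Lambda_\beta,\langle\fm_J(\lambda)\rangle). \]
Apply Lemma \ref{cyclic} and Theorems \ref{multone} and \ref{pieri}.
\end{proof}

\begin{example}
Let $q=1$, $e=3$, $\lambda=(3,1,1)$ and $J=[1,2]$. Then $\fm_J(\lambda)$ is listed as $[0,2],[1,1],[2,2]$, and the only good subset of size $2$ is $\{2,3\}$. Of the two partitions $(3)$ and $(2,1)$ in the classical Pieri rule, only $(3)$ survives. This agrees with a direct computation: $(D^\lambda)^{(2)}$ is the three-dimensional permutation module of $S_3$, whose socle is trivial.
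\end{example}

\subsection{Sharpness}

Let $\Delta=[1-e,0]$. The module $\St(\Delta)=D^{(2,1^{e-2})}$ has a non-zero $e$-th derivative, although its partition has only $e-1$ rows. So the truncation of rows cannot describe the case $i=e$. The imaginary Schur-Weyl duality of Kleshchev-Muth shows that more goes wrong.

\begin{proposition}\label{sharp}
Let $\Delta=[1-e,0]$.
\begin{enumerate}
\item If $\operatorname{char}\Bbbk\neq2,3$, there is a simple $H_{3e}$-module $\pi$ such that $\tau\boxtimes\St(\Delta)\into\pi$ for two non-isomorphic simple modules $\tau$.
\item The number of simple $\pi$ with $\St(\Delta)\boxtimes\St(\Delta)\into\pi$ is one if $\operatorname{char}\Bbbk=2$, and two otherwise.
\end{enumerate}
\end{proposition}

\begin{proof}
Under (F6), $\St(\Delta)$ is a minuscule imaginary module in the sense of \cite{KM}. Let $N\ge m$. By Theorems 4 and 5 in the introduction of \cite{KM}, modules over the image of $H_{me}$ in $\operatorname{End}_\Bbbk(\St(\Delta)^{\times m})$ are equivalent to polynomial representations of $\mathrm{GL}_N(\Bbbk)$ of degree $m$. These equivalences send $\St(\Delta)$ to $E=\Bbbk^N$, and induction to the tensor product.

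For (1), the simple module of highest weight $(2,1)$ is a quotient of both $\mathrm{Sym}^2E\otimes E$ and $\wedge^2E\otimes E$. For (2), the cosocle of $E\otimes E$ is simple in characteristic $2$ and has length two otherwise.
\end{proof}

Thus Theorem \ref{chan} cannot be extended to segments of length $e$. Since every odd $e\ge3$ occurs both in characteristic $0$ and in characteristic $2$, part (2) also shows that $e$ alone does not govern the St-derivatives of that length.

\end{document}
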